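\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dif}{\,\mathrm{d}}
\begin{document}
\title{Compactness and finite forcibility:\\ a graphon with three parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graphon describes the limit of a sequence of dense graphs, and it is called finitely forcible if finitely many subgraph densities suffice to identify it.
Refuting a conjecture of Lov\'asz and Szegedy, Glebov, Kr\'al' and Volec showed that the space of typical vertices of such a graphon can fail to be locally compact.
We give a short self-contained proof of their theorem.
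Our graphon has three parts, and the block responsible for the failure of local compactness is forced by a single linear integral equation.
\end{abstract}

\section{Introduction}

The theory of dense graph limits~\cite{BCLSV,Lov,LS06} represents a large graph by a graphon, a symmetric measurable function $W:[0,1]^2\to[0,1]$.
The graphons that occur as unique solutions of extremal problems on finitely many subgraph densities are called finitely forcible.
Constant graphons have this property by the classical results on quasirandomness~\cite{CGW,Tho}, and so do all step graphons~\cite{LSos} and the half graphon~\cite{DHJ,LS11}.

In their systematic study of the notion, Lov\'asz and Szegedy~\cite{LS11} measured the complexity of a graphon $W$ through its space of typical vertices $T(W)\subseteq L_1[0,1]$. They proposed the following~\cite[Conjecture 9]{LS11}.

\begin{conjecture}[Lov\'asz and Szegedy]
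\label{conj}
The space $T(W)$ is compact whenever $W$ is finitely forcible.
\end{conjecture}

Glebov, Kr\'al' and Volec~\cite{GKV} refuted the conjecture in a strong form.

\begin{theorem}[Glebov, Kr\'al' and Volec]
\label{thm-main}
For some finitely forcible graphon $W_0$, the space $T(W_0)$ is not locally compact.
\end{theorem}

Their graphon has eight parts and is forced by more than sixty constraints.
These first create an infinite sequence of dyadic intervals, then attach a Rademacher function to each interval by induction, and finally produce the scalar multiples of these functions.
The method was developed further in~\cite{CKKN,GKK}, and it eventually showed that every graphon is a subgraphon of a finitely forcible one~\cite{CKM,KLNS}.
The last result also refutes Conjecture~\ref{conj}, through a more involved construction.

We prove Theorem~\ref{thm-main} with three parts and twelve constraints, and with no dyadic structure or induction.
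The idea is that a half graphon provides not only a coordinate but also an integration operator, so a differential equation can be written as a constraint.
We place the function $r(x)\cos(y/x)$, rescaled to take values in $[0,1]$, between two half graphons.
It solves $x^2f''+f=0$ in the variable $y$, and we choose the boundary conditions so that the amplitude $r(x)$ keeps sweeping through $(0,1)$ as $x\to0$.
Thus, one equation yields arbitrarily fast oscillations of every small amplitude, which rules out local compactness.

To our knowledge, this graphon and the use of an integral equation to force it are new.
The supporting tools are not.
Rooted constraints come from~\cite{LS11,Raz}.
Recognizing parts by their degrees and using half graphons as coordinates are taken from~\cite{GKV}, which builds on~\cite{LSos} and on unpublished work of Norine.
Adding a part that equalizes degrees is a device from~\cite{GKK}.
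We also mention that Zhang~\cite{Zha} recently forced a real-analytic graphon, whose space of typical vertices is therefore compact, using an identity with coefficients polynomial in the degrees.
We prove every tool that we need, so the argument relies only on basic measure theory and calculus.

\section{Notation}

All graphs are finite and simple.
We write $|X|$ for the Lebesgue measure of a set $X$, and $s_+$ for $\max\{s,0\}$.
Changes on null sets play no role, so we take all graphons to be Borel.
The points of $[0,1]$ are the \emph{vertices} of a graphon $W$, and the \emph{degree} of a vertex $u$ is $\deg u=\int_0^1W(u,v)\dif v$.
The \emph{half graphon} $W_\Delta(x,y)$ is the indicator function of $x+y\ge1$.

The \emph{density} in $W$ of a graph $H$ with vertex set $\{1,\ldots,n\}$ is
\begin{equation}
\label{eq-density}
t(H,W)=\int_{[0,1]^n}\prod_{ij\in E(H)}W(u_i,u_j)\dif u_1\cdots\dif u_n.
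\end{equation}
Graphons in which all graphs have the same densities are \emph{weakly isomorphic}.
For instance, $W^\varphi(u,v)=W(\varphi(u),\varphi(v))$ is weakly isomorphic to $W$ for every measure preserving $\varphi:[0,1]\to[0,1]$, by a change of variables in~\eqref{eq-density}.
We call $W$ \emph{finitely forcible} if there is a finite set of graphs such that every graphon agreeing with $W$ on their densities is weakly isomorphic to $W$.
Induced densities, which are used in~\cite{GKV}, give the same notion, because the two kinds of densities of $n$-vertex graphs are linear combinations of each other.

The \emph{space of typical vertices} $T(W)$ is the subspace of $L_1[0,1]$ consisting of those $f$ for which $|\{u:W(u,\cdot)\in U\}|>0$ for every open set $U\ni f$.
It is immediate from the definition that $T(W)$ is closed in $L_1[0,1]$.

If we declare the vertices $1,\ldots,m$ of $H$ to be \emph{roots} and do not integrate over $u_1,\ldots,u_m$ in~\eqref{eq-density}, we obtain a function of these variables.
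A \emph{density expression} is a finite linear combination of such functions, with coefficients independent of $W$.
Constants, $W(u,v)$ and $\deg u$ are examples.
A density expression remains one when we add a dummy variable (an isolated root) or integrate over a variable (turn a root into a non-root).
The product of two density expressions is computed by gluing graphs along their roots.
Hence, it is a density expression provided that no pair of roots is joined by an edge in both factors; this proviso prevents parallel edges.
In particular, we may always multiply by an expression in one variable.

A \emph{constraint} is an equation between density expressions in at most two variables, and $W$ \emph{satisfies} it if it holds almost everywhere.
The next lemma is a case of a result in~\cite[Section 3.1]{LS11}; we prove it by the usual four-cycle argument from quasirandomness.

\begin{lemma}
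\label{lm-constraints}
Suppose that a graphon $W_0$ satisfies a finite set $\CC$ of constraints, and that all graphons satisfying $\CC$ are weakly isomorphic to $W_0$.
Then $W_0$ is finitely forcible.
\end{lemma}

\begin{proof}
It is enough to show that finitely many densities decide whether a graphon satisfies a given constraint $F(u,v)=0$. Let
\[Q=\int_{[0,1]^4}F(u,v)F(u,v')F(u',v)F(u',v')\dif u\dif u'\dif v\dif v'.\]
The four factors involve four different pairs of roots, so $Q$ is a fixed linear combination of densities of graphs.
If $F=0$ almost everywhere, then $Q=0$.
Conversely, two applications of the Cauchy--Schwarz inequality give
\[\left(\int_{X\times Y}F\right)^4\le\left(\int_{Y\times Y}\int_0^1F(u,v)F(u,v')\dif u\dif v\dif v'\right)^2\le Q\]
for all measurable $X,Y\subseteq[0,1]$. So $Q=0$ implies that $F=0$ almost everywhere.
\end{proof}

\section{Partitioned graphons}

Fix positive reals $a_1,\ldots,a_k$ with sum one and distinct reals $d_1,\ldots,d_k$.
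Following~\cite{GKV}, we say that a graphon is \emph{partitioned} with these parameters if, for each $i$, the set $X_i$ of its vertices of degree $d_i$ has measure $a_i$. The sets $X_i$ are its \emph{parts}.
Let $p_i(t)=\prod_{j\ne i}(t-d_j)/(d_i-d_j)$.

\begin{lemma}
\label{lm-partition}
A graphon is partitioned with the given parameters if and only if it satisfies the constraints
\begin{equation}
\label{eq-partition}
\prod_{j=1}^k(\deg u-d_j)=0\qquad\text{and}\qquad\int_0^1p_i(\deg u)\dif u=a_i\quad(i=1,\ldots,k).
\end{equation}
In that case, $p_i(\deg u)$ is almost everywhere the indicator function of $X_i$.
\end{lemma}

\begin{proof}
The first constraint says that the sets $X_j$ cover almost all of $[0,1]$.
The function $p_i(\deg u)$ is one on $X_i$ and zero on the other sets $X_j$, so the remaining constraints then say that $|X_i|=a_i$.
\end{proof}

We write $\EE_{w\in X}$ for the average over a set $X$ of positive measure.
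Once~\eqref{eq-partition} is imposed, multiplication by $p_i(\deg u)$ allows us to restrict a variable of a constraint to a part, and also to average over a part.
In particular, for each part $X$, we may use the following as density expressions:
\[\deg_Xu=\EE_{w\in X}W(u,w),\qquad R_X(u,v)=\EE_{w\in X}\bigl[W(u,w)(1-W(v,w))\bigr].\]
The two roots are non-adjacent in all graphs occurring in $R_X$, so $R_X$ can be multiplied by any density expression.

We next force the half graphon on a part.
The lemma is a form of the known finite forcibility of $W_\Delta$~\cite{DHJ,LS11}, and it uses the standard constraints for that purpose.

\begin{lemma}
\label{lm-half}
Let $X$ be a part of a partitioned graphon $W$, and let $h(u)=\deg_Xu$ for $u\in X$. Suppose that $W$ satisfies
\begin{equation}
\label{eq-half}
R_X(u,v)R_X(v,u)=0\quad(u,v\in X)\qquad\text{and}\qquad\EE_{u,v\in X}R_X(u,v)=\frac16.
\end{equation}
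Then $h(u)$ is uniformly distributed on $[0,1]$ when $u$ is uniform in $X$, and almost all pairs $u,v\in X$ satisfy
\[R_X(u,v)=(h(u)-h(v))_+\qquad\text{and}\qquad W(u,v)=W_\Delta(h(u),h(v)).\]
\end{lemma}

\begin{proof}
All averages are over $X$.
We have $R_X\ge0$ and $R_X(u,v)-R_X(v,u)=h(u)-h(v)$, so the first constraint gives the formula for $R_X$.
Averaging the definition of $R_X$ over $u$ and $v$ turns the second constraint into $\EE[h-h^2]=1/6$.
Let $G(t)$ be the probability that $h(u)>t$. Then
\begin{align*}
\int_0^1G(t)^2\dif t&=\EE\min\{h(u),h(v)\}=\EE[h(u)-R_X(u,v)]=\EE h-\frac16,\\
\int_0^12(1-t)G(t)\dif t&=\EE[2h-h^2]=\EE h+\frac16.
\end{align*}
Since $\int_0^1(1-t)^2\dif t=1/3$, we get $\int_0^1(G(t)-(1-t))^2\dif t=0$. Thus, $h$ is uniformly distributed.

Put $s(u,v)=h(u)+h(v)-1$. We have $Ws\le s_+$ pointwise, while the uniformity of $h$ gives
\[\EE[Ws]=2\,\EE[h^2]-\EE h=\frac16=\EE[s_+].\]
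Hence, $Ws=s_+$ almost everywhere. As $s\ne0$ almost everywhere, the formula for $W$ follows.
\end{proof}

\section{Resonance graphon}

We now define the graphon $W_0$ of Theorem~\ref{thm-main}. For $x\in(0,1)$, let
\[r(x)=\frac{x}{1-(1-x)\sin(1/x)}.\]
The denominator is at least $x$, so $r$ is continuous and $0<r(x)\le1$.
Moreover, $r(x)=1$ if $\sin(1/x)=1$, and $r(x)=x$ if $\sin(1/x)=0$.
By the intermediate value theorem, $r$ attains each value in $(0,1)$ at points arbitrarily close to zero.
We call $W_0$ the \emph{resonance graphon} after the sharp peaks of $r$.

The parts of $W_0$ are $A=(0,1/5)$, $B=(1/5,2/5)$ and $C=[0,1]\setminus(A\cup B)$.
The \emph{coordinate} of a vertex $u\in A\cup B$ is the fractional part of $5u$.
For vertices $u$ and $v$ with coordinates $x$ and $y$, set
\[W_0(u,v)=\begin{cases}
W_\Delta(x,y)&\text{if $u,v\in A$ or $u,v\in B$,}\\
\bigl(1+r(x)\cos(y/x)\bigr)/2&\text{if $u\in A$ and $v\in B$,}
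\end{cases}\]
and extend $W_0$ to $B\times A$ by symmetry.
This determines $\deg_Au$ and $\deg_Bu$ for $u\in A\cup B$.
For $v\in C$, set
\begin{equation}
\label{eq-balance}
W_0(u,v)=\begin{cases}
(2-\deg_Au-\deg_Bu)/3&\text{if $u\in A$,}\\
(3-\deg_Au-\deg_Bu)/3&\text{if $u\in B$,}\\
1&\text{if $u\in C$,}
\end{cases}
\end{equation}
and again extend by symmetry. All values lie in $[0,1]$.
The vertices of $A$ have degree $2/5$, those of $B$ have degree $3/5$, and those of $C$ have a common degree, which is at least $3/5+1/15$.
So $W_0$ is partitioned with parts $A$, $B$ and $C$.

The choice of $r$ is explained by the following lemma.

\begin{lemma}
\label{lm-equation}
For each $x\in(0,1)$, the equation
\begin{equation}
\label{eq-integral}
x^2f(y)+\int_0^1\bigl((y-z)_+-x(1-x)\bigr)f(z)\dif z=x^3\qquad(0\le y\le1)
\end{equation}
has exactly one continuous solution, namely $f(y)=r(x)\cos(y/x)$.
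\end{lemma}

\begin{proof}
For continuous $f$, the function $y\mapsto\int_0^1(y-z)_+f(z)\dif z$ has first derivative $\int_0^yf(z)\dif z$ and second derivative $f(y)$.
Hence, the left side of~\eqref{eq-integral} is constant in $y$ if and only if $f$ is twice differentiable with $x^2f''+f=0$ and $f'(0)=0$, that is, if and only if $f(y)=c\cos(y/x)$ for some real $c$.
Setting $y=0$ shows that the constant is then $cx^2\bigl(1-(1-x)\sin(1/x)\bigr)$. This equals $x^3$ exactly when $c=r(x)$.
\end{proof}

We can already verify the topological half of Theorem~\ref{thm-main}.

\begin{proposition}
\label{prop-compact}
Some point of $T(W_0)$ has no compact neighborhood.
\end{proposition}

\begin{proof}
For $x\in(0,1)$, let $g_x=W_0(x/5,\cdot)$.
Let $g$ be the function equal to $0$ on $A$ and to $1/2$ on $B\cup C$.
The difference $g_x-g$ is equal to
\begin{itemize}
\item the indicator function of an interval of length $x/5$ on $A$,
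\item $r(x)\cos(y/x)/2$ at the vertex of $B$ with coordinate $y$, and
\item the constant $-x/3-xr(x)\sin(1/x)/6$ on $C$.
\end{itemize}
In particular, $x\mapsto g_x$ is a continuous map from $(0,1)$ to $L_1[0,1]$, and so each $g_x$ lies in $T(W_0)$.

Given $\varepsilon\in(0,1)$, choose $x_n\to0$ with $r(x_n)=\varepsilon$ for all $n$. The description above yields
\[\|g_{x_n}-g\|_1\to\frac15\cdot\frac{\varepsilon}{2}\cdot\frac{2}{\pi}=\frac{\varepsilon}{5\pi}
\qquad\text{and}\qquad\int_I(g_{x_n}-g)\to0\]
for every interval $I\subseteq[0,1]$.
By the second limit, a subsequence of $(g_{x_n})$ could converge in $L_1[0,1]$ only to $g$, and the first limit excludes this.
So $(g_{x_n})$ has no convergent subsequence.

Since $\varepsilon$ is arbitrary, every ball around $g$ contains a sequence from $T(W_0)$ with no convergent subsequence.
Thus, $g$ belongs to the closed set $T(W_0)$ and has no compact neighborhood in it.
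\end{proof}

\section{Constraints}

The set $\CC_0$ of constraints that force $W_0$ consists of four groups.

\begin{description}
\item[Group 1: Partition constraints.]
The four constraints~\eqref{eq-partition} for the sizes and degrees of the parts of $W_0$.
We use the names $A$, $B$ and $C$ for the corresponding parts of any graphon that satisfies them.
\item[Group 2: Half graphon constraints.]
The two constraints~\eqref{eq-half}, for $X=A$ and for $X=B$.
\item[Group 3: Resonance constraint.]
The single constraint
\begin{equation}
\label{eq-resonance}
x^2K(u,v)+\EE_{w\in B}\Bigl[\bigl(R_B(v,w)-x(1-x)\bigr)K(u,w)\Bigr]=x^3
\end{equation}
for $u\in A$ and $v\in B$, where $x$ stands for $\deg_Au$ and $K$ for $2W-1$.
\item[Group 4: Balancing constraints.]
The three equations~\eqref{eq-balance} for $v\in C$, with $W$ in place of $W_0$.
\end{description}

The graphon $W_0$ satisfies Group 1 by Lemma~\ref{lm-partition} and Group 4 by definition.
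If $X\in\{A,B\}$ and $u,v\in X$ have coordinates $x$ and $y$, then $\deg_Xu=x$ and
\[R_X(u,v)=|\{z:1-x\le z<1-y\}|=(x-y)_+\]
in $W_0$. This verifies Group 2.
It also turns~\eqref{eq-resonance} into~\eqref{eq-integral} with $f(y)=r(x)\cos(y/x)$, so Group 3 holds by Lemma~\ref{lm-equation}.

\section{Forcing}

Let $W$ be any graphon satisfying $\CC_0$.
By Lemma~\ref{lm-partition}, it is partitioned, and from now on $A$, $B$ and $C$ denote its parts.
Put $h(u)=\deg_Au$ for $u\in A$ and $h(u)=\deg_Bu$ for $u\in B$. Define
\[\varphi(u)=\begin{cases}
h(u)/5&\text{if $u\in A$,}\\
(1+h(u))/5&\text{if $u\in B$,}\\
2/5+|C\cap[0,u]|&\text{otherwise.}
\end{cases}\]
By Lemma~\ref{lm-half}, $h$ is uniformly distributed on each of $A$ and $B$, and the map $u\mapsto|C\cap[0,u]|$ takes the Lebesgue measure on $C$ to that on $[0,3/5]$.
Hence, $\varphi:[0,1]\to[0,1]$ is measure preserving.
Outside a null set, it maps each part of $W$ into the corresponding part of $W_0$, and $\varphi(u)$ has coordinate $h(u)$ for $u\in A\cup B$.

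We will show that $W=W_0^\varphi$ almost everywhere.
On $A\times A$ and $B\times B$, this is the conclusion of Lemma~\ref{lm-half}.
By symmetry, the next two claims cover the rest of the square.

\begin{claim}
The graphons $W$ and $W_0^\varphi$ coincide almost everywhere on $A\times B$.
\end{claim}

\begin{proof}
For almost every $u\in A$, the number $x=h(u)$ lies in $(0,1)$ and~\eqref{eq-resonance} holds for almost every $v\in B$.
Fix such a vertex $u$, and define $f:[0,1]\to\mathbb{R}$ by
\begin{equation}
\label{eq-f}
x^2f(y)+\EE_{w\in B}\Bigl[\bigl((y-h(w))_+-x(1-x)\bigr)K(u,w)\Bigr]=x^3.
\end{equation}
Since $|K|\le1$, the function $f$ is Lipschitz.
Lemma~\ref{lm-half} gives $R_B(v,w)=(h(v)-h(w))_+$ for almost all $v,w\in B$.
Comparing~\eqref{eq-resonance} with~\eqref{eq-f}, we see that $K(u,v)=f(h(v))$ for almost every $v\in B$.

We may therefore replace $K(u,w)$ by $f(h(w))$ in~\eqref{eq-f}.
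As $h$ is uniformly distributed on $B$, the result is the equation~\eqref{eq-integral}.
By Lemma~\ref{lm-equation}, $f(y)=r(x)\cos(y/x)$, and so
\[W(u,v)=\frac{1+r(h(u))\cos\bigl(h(v)/h(u)\bigr)}{2}=W_0^\varphi(u,v)\]
for almost every $v\in B$.
\end{proof}

\begin{claim}
The graphons $W$ and $W_0^\varphi$ coincide almost everywhere on $[0,1]\times C$.
\end{claim}

\begin{proof}
We already know that they coincide almost everywhere on $(A\cup B)^2$.
Since $\varphi$ preserves the measure and the parts, almost every $u\in A\cup B$ has the same values of $\deg_A$ and $\deg_B$ in $W$ as $\varphi(u)$ has in $W_0$.
The claim follows because both $W$ and $W_0$ obey~\eqref{eq-balance}.
\end{proof}

So every graphon satisfying $\CC_0$ is weakly isomorphic to $W_0$, and Lemma~\ref{lm-constraints} applies.

\begin{corollary}
\label{cor-main}
The resonance graphon $W_0$ is finitely forcible.
\end{corollary}

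Theorem~\ref{thm-main} follows from Corollary~\ref{cor-main} and Proposition~\ref{prop-compact}.

\section{Conclusion}

The proof gives an explicit forcing family.
With three parts, the polynomials $p_i$ are quadratic, so restricting a root to a part adds at most two non-roots and averaging over a part adds at most three.
Consequently, each graph in $\CC_0$ has at most $13$ non-roots, the largest count coming from~\eqref{eq-resonance}.
The proof of Lemma~\ref{lm-constraints} then shows that $W_0$ is determined by the densities of graphs with at most $4+4\cdot13=56$ vertices.

The mechanism behind Proposition~\ref{prop-compact} is that of the topologist's sine curve, a textbook example of a space that is not locally compact.
In~\cite{GKV}, each frequency of oscillation has its own interval of vertices, along which the amplitude varies.
Here, the single curve $x\mapsto(x,r(x))$ passes through every amplitude in $(0,1)$ at arbitrarily high frequencies, which is why no infinite partition has to be forced.

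\end{document}
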